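\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the joint growth of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Bloch function with values in a Hilbert space has, up to a bounded error, the same norm as a pair of scalar Bloch functions, and we characterize these norms by differential inequalities. We also prove that two functions attain the maximal growth in every growth space on $\D$ whose weight, radial or not, satisfies
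$$
(1-|z|)\,|\nabla\log w(z)|=O(1).
$$
This condition is the exact threshold. If $O(1)$ is replaced by any function of $|z|$ tending to infinity, then the least number of functions needed can be any of $2,3,\dots,\infty$. The positive results come from a Szeg\H{o}-type recursion with variable coefficients, and the negative one from a construction that forces the orthogonality on which this recursion rests.
\end{abstract}


\maketitle

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for its boundary, and $H(\D)$ for the holomorphic functions on $\D$. We put $\delta(z):=1-|z|$, and $D(z)$ is the disc of hyperbolic radius one about $z$. A \emph{weight} is a positive continuous function on $\D$; it need not be radial.

Ramey and Ullrich \cite{RU} found two functions in the Bloch space $\calB$ with $|f_1'|+|f_2'|\ge1/\delta$. Hu, Xiao and Zhou \cite{HXZ} recently found two with $|f_1|+|f_2|\ge(\log(1/\delta))^{1/2}$, answering a question from \cite{GPPR}. Both theorems prescribe a radial growth and realize it with two functions. Our \emph{aim} is to treat the general growth problem behind them.

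\begin{ques}\label{ques}
Which functions on $\D$, radial or not, are joint moduli of finitely many members of the Bloch space, or of a given growth space? How many members are needed?
\end{ques}

We begin with a necessary condition. Let ${\bf f}$ be a holomorphic map of $\D$ into a Hilbert space, and let $V=\|{\bf f}\|$. Then $\log V$ is subharmonic (we allow the constant $-\infty$), and $\Delta V^2=4\|{\bf f}'\|^2$. Hence, if $\delta\|{\bf f}'\|\le b/2$ for a weight $b$, then
\begin{equation}\label{nec}
V^2\in C^2(\D),\qquad \log V\ \text{is subharmonic},\qquad \delta^2\Delta V^2\le b^2 .
\end{equation}
Our first theorem says that, up to an error $O(b)$, there is no other restriction and two functions are enough.

\begin{thm}\label{thmBloch}
Let $b$ be an $(A,\alpha)$-regular weight, and let $V\ge0$ satisfy \eqref{nec}. Then there is a holomorphic map ${\bf f}=(f_1,f_2):\D\to\C^2$ such that
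$$
(1-|z|)\|{\bf f}'(z)\|\le Cb(z)\qquad\text{and}\qquad
\bigl|\,\|{\bf f}(z)\|-V(z)\bigr|\le Cb(z),\qquad z\in\D,
$$
where $C$ depends only on $A$ and $\alpha$.
\end{thm}

Here $A\ge1$, $0<\alpha<1$, and $b$ is called \emph{$(A,\alpha)$-regular} if, for all $z,\zeta\in\D$,
$$
b(\zeta)\le A\,\Theta(z,\zeta)^\alpha\, b(z),\qquad\text{where}\qquad
\Theta(z,\zeta):=1+\frac{|z-\zeta|}{\min\{\delta(z),\delta(\zeta)\}} .
$$
Constant weights correspond to $\calB$. The theorem of \cite{HXZ} follows from the case
$$
b=2,\qquad V(z)^2=K^2+\log\frac1{1-|z|^2}=K^2+\sum_{n\ge1}\frac{|z|^{2n}}n,
$$
with a large constant $K$. Non-radial weights $b$ give access to other spaces. For $0\le p\le1$, the scalar or vector-valued space $Q_p$ is defined by
$$
\int_{S(J)}\|{\bf f}'\|^2\delta^p\,dA\lesssim|J|^p\qquad\text{for all arcs }J\subset\T,
$$
where $S(J)$ is the Carleson box over $J$, $|J|$ is normalized length, and $dA$ is Lebesgue measure; see \cite{ASX}. Thus $Q_0$ is the Dirichlet space and $Q_1=\mathrm{BMOA}$.

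\begin{cor}\label{corQ}
Let $X=\calB$, or $X=Q_p$ with $0\le p\le1$. For every function ${\bf g}$ of class $X$ with values in a Hilbert space, there are scalar $f_1,f_2\in X$ such that $(|f_1|^2+|f_2|^2)^{1/2}-\|{\bf g}\|$ is bounded on $\D$.
\end{cor}

We turn to the growth space $A^w:=\{f\in H(\D):\sup_\D|f|/w<\infty\}$ of a weight $w$. Its maximal growth is the associated weight of \cite{BBT},
$$
\widetilde w(z):=\sup\{|f(z)|:f\in H(\D),\ |f|\le w\}.
$$
Let $\mathfrak n(w)$ be the least $M\ge1$ for which there are $f_1,\dots,f_M\in A^w$ with $|f_1|+\dots+|f_M|\ge\widetilde w$, and let $\mathfrak n(w)=\infty$ if there is none. We call $w$ \emph{moderate} if there is a constant $L$ such that $w(\zeta)\le Lw(z)$ whenever $\zeta\in D(z)$. This holds if $\delta|\nabla\log w|$ is bounded.

\begin{thm}\label{thmTwo}
Let $w$ be a moderate weight, and let $u_w$ be the largest subharmonic minorant of $\log w$. Then there are $f_1,f_2\in H(\D)$ such that
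$$
|f_1(z)|+|f_2(z)|\simeq\widetilde w(z)\simeq e^{u_w(z)},\qquad z\in\D,
$$
with constants depending only on $L$. In particular, $\mathfrak n(w)\le2$.
\end{thm}

One might expect two functions to suffice for every weight in one variable, at least when some finite number does. This is \emph{false}, and it fails immediately beyond the moderate class.

\begin{thm}\label{thmMany}
Let $\psi:[0,1)\to(0,\infty)$ be continuous, with $\psi(r)\to\infty$ as $r\to1$, and let $M\in\{2,3,\dots\}\cup\{\infty\}$. There is a bounded zero-free holomorphic map ${\bf f}$ of $\D$ into $\C^M$ (into $\ell^2$ if $M=\infty$) such that $w:=\|{\bf f}\|$ satisfies
$$
(1-|z|)\,|\nabla\log w(z)|\le\psi(|z|),\qquad z\in\D,
$$
and $w$ is not comparable to $|g_1|+\dots+|g_m|$ for any $m<M$ and $g_1,\dots,g_m\in H(\D)$. In particular, $\widetilde w=w$ and $\mathfrak n(w)=M$.
\end{thm}

Since bounded maps are Bloch, Theorem~\ref{thmMany} also shows that the additive error in Theorem~\ref{thmBloch} cannot be replaced by $\|{\bf f}\|\simeq V$.

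Earlier work on the growth problem concerns mainly radial weights and uses lacunary series; see \cite{RU,Xiao,AD12}. The most general result of this kind on $\D$ is due to Abakumov and Doubtsov \cite{AD15}: two functions realize every log-convex radial weight. Theorem~\ref{thmTwo} removes radial symmetry from the doubling case of their theorem. Theorem~\ref{thmMany} shows that symmetry cannot be removed from the theorem as a whole. For non-radial weights, the closest results that we know approximate a subharmonic function $u$ by $\log|f|$, by atomizing its Riesz measure. Seip \cite{Seip} obtains a bounded error away from the zeros of $f$ when $\delta^2\Delta u\simeq1$; for estimates in the mean, see \cite{LM,Chy}. Theorems~\ref{thmBloch} and~\ref{thmTwo} require us to work with no lower bound on $\Delta u$, and the first also requires a small relative error and a bound on the derivative.

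We start from the recursion of \cite{HXZ}, which belongs to the Rudin--Shapiro family (compare \cite{Fou}). Its constant coefficients are replaced by polynomials read off from the Riesz measure, and the mass that is not realized at one scale is passed to the next. Orthogonal increments also underlie Uchiyama's construction \cite{Uch}, and Corollary~\ref{corQ} is a holomorphic counterpart of the reduction of Hilbert space martingales to two dimensions by Kallenberg and Sztencel \cite{KS}. For Theorem~\ref{thmMany} we show that orthogonality can be forced, at the cost of one dimension each time. The induction resembles the proof in \cite{CDLR} that the Pythagoras number of $\mathbb R[x,y]$ is infinite. A gluing argument makes it applicable to two-sided estimates in place of identities.

Section~\ref{Sec2} contains the recursion. Theorems~\ref{thmBloch} and~\ref{thmTwo} and Corollary~\ref{corQ} are derived from it in Section~\ref{Sec3}. Section~\ref{Sec4} proves Theorem~\ref{thmMany} and can be read independently.

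As usual, $a\lesssim b$ means that $a\le Cb$ with an inessential constant $C$, and $a\simeq b$ means $a\lesssim b\lesssim a$. All norms of vectors are Hilbert space norms.

\section{Szeg\H{o}-type recursion with variable coefficients}\label{Sec2}

This section proves the following theorem. All constants in it depend only on $A$ and $\alpha$.

\begin{thm}\label{thmRec}
Let $\beta\le A$ be an $(A,\alpha)$-regular weight, and let $u\in C^2(\D)$ be a real function with $0\le\delta^2\Delta u\le\beta^2$. Then there are $h\in H(\D)$ and a holomorphic map ${\bf F}:\D\to\C^2$ such that $v:=u-\Re h$ satisfies
\begin{equation}\label{rec}
\bigl|\,\|{\bf F}\|-e^v\bigr|+\delta\|{\bf F}'\|\le C\beta e^v\qquad\text{on }\D .
\end{equation}
\end{thm}

\subsection{The recursion}

Let
$$
\Omega_n:=\{2^{-n}<\delta\le2^{1-n}\}\quad(n\ge1),\qquad
\beta_n(t):=\beta\bigl((1-2^{-n})e^{it}\bigr)\quad(n\ge0).
$$
In this section $z=re^{ix}$ is a point of $\Omega_N$, and $|t-x|$ is the distance modulo $2\pi$. Regularity gives
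\begin{equation}\label{betan}
\beta_n(t)\lesssim2^{\alpha|n-N|}\bigl(1+2^{\min\{n,N\}}|t-x|\bigr)^\alpha\beta(z).
\end{equation}
It also gives $\beta_n(t)\lesssim(1+2^n|t-x|)^\alpha\beta_n(x)$, and $\beta_{n-1}(t)\simeq\beta_n(t)\simeq\beta(\rho e^{it})$ for $\rho e^{it}\in\Omega_n$. The Riesz mass in $\Omega_n$ is recorded by
$$
\sigma_n(t):=\int_{1-2^{1-n}}^{1-2^{-n}}\frac{1-\rho^2}2\,\Delta u(\rho e^{it})\,\rho\,d\rho,
\qquad 0\le\sigma_n\lesssim\beta_n^2 .
$$
Let $J_n$ be the Jackson kernel, that is, the multiple of $(\sin(2^{n-2}t)/\sin(t/2))^4$ with mean one. It is a nonnegative trigonometric polynomial of degree at most $2^n$, and
\begin{equation}\label{jackson}
\int_{-\pi}^{\pi}(1+2^n|t|)^2J_n(t)\,dt\lesssim1 .
\end{equation}
Convolutions are taken with respect to $dt/2\pi$. By \eqref{jackson}, there is a constant $C_1$ such that
\begin{equation}\label{C1}
J_n*(\sigma_n+\beta_{n-1}^2)\le C_1\beta_n^2,\qquad n\ge1 .
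\end{equation}
Fix the integer $k:=\lceil C_1^2A^2\rceil$ and put $d_n:=(k+1)2^{n+1}$.

For a pair $(P,Q)$ of polynomials of degree at most $d$, define, as in \cite{HXZ},
$$
\calR_d(P,Q)(z):=z^d\left(-\overline{Q(1/\bar z)},\ \overline{P(1/\bar z)}\right).
$$
This is again such a pair. At each point of $\T$ it is orthogonal to $(P,Q)$ and has the same norm.

\begin{alg}\label{algo}
Set ${\bf F}_0:=(1,0)$ and $E_0:=0$. For $n=1,2,\dots$, do the following.
\begin{enumerate}
\item[$\bullet$] Put
$$
D_n:=J_n*(\sigma_n+E_{n-1}),\qquad a_n:=\frac k2\log\Bigl(1+\frac{2D_n}k\Bigr),\qquad E_n:=D_n-a_n .
$$
\item[$\bullet$] By the Fej\'er--Riesz theorem, choose a polynomial $q_n$ of degree at most $k2^n$ with
$$
|q_n(e^{it})|^2=\Bigl(1+\frac{2D_n(t)}k\Bigr)^k-1=e^{2a_n(t)}-1 .
$$
\item[$\bullet$] Put
$$
{\bf G}_n:=z^{2^n}q_n\,\calR_{d_{n-1}}{\bf F}_{n-1},\qquad {\bf F}_n:={\bf F}_{n-1}+{\bf G}_n .
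$$
\end{enumerate}
\end{alg}

We write $S_n:=a_1+\dots+a_n$.

\begin{prop}\label{propAlg}
Algorithm~\ref{algo} is well defined, and for every $n\ge1$:
\begin{enumerate}
\item[(i)] $0\le a_n\le D_n\le C_1\beta_n^2$ and $0\le E_n\le\beta_n^2$;
\item[(ii)] ${\bf F}_n$ and ${\bf G}_n$ have degree at most $d_n$;
\item[(iii)] $\|{\bf F}_n(e^{it})\|=e^{S_n(t)}$ and $\|{\bf G}_n(e^{it})\|\lesssim\beta_n(t)e^{S_n(t)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $0\le E_{n-1}\le\beta_{n-1}^2$. Then $0\le D_n\le C_1\beta_n^2$ by \eqref{C1}, so $q_n$ exists. Since $0\le s-\log(1+s)\le s^2/2$ for $s\ge0$,
$$
0\le E_n\le D_n^2/k\le C_1^2A^2\beta_n^2/k\le\beta_n^2 .
$$
This proves (i) by induction. Assertion (ii) follows from $2^n+k2^n+d_{n-1}=d_n$. On $\T$, orthogonality gives
$$
\|{\bf F}_n\|^2=(1+|q_n|^2)\|{\bf F}_{n-1}\|^2=e^{2a_n}\|{\bf F}_{n-1}\|^2 .
$$
Finally, $|q_n|\lesssim\beta_n$ on $\T$ by (i), because $\beta$ is bounded. This proves (iii).
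\end{proof}

\subsection{Estimates for the limit}

We use a local form of Bernstein's inequality.

\begin{lem}\label{lemBern}
Let $K,\ell,n\ge1$ be integers. Let $T$ be a scalar or $\C^2$-valued trigonometric polynomial of degree at most $K2^n$ such that $\|T(t)\|\le(1+2^n|t-x|)^\ell$ for all $t$. Then $\|T'(x)\|\lesssim2^n$. If $T(t)={\bf V}(e^{it})$ for a polynomial ${\bf V}$ divisible by $z^{2^n}$, then also
$$
\|{\bf V}(\rho e^{ix})\|+2^{-n}\|{\bf V}'(\rho e^{ix})\|\lesssim\rho^{2^n/8},\qquad0\le\rho\le1 .
$$
The constants depend only on $K$ and $\ell$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth and supported in $[-2K,2K]$. Summation by parts gives
$$
\Bigl|\sum_j\chi(2^{-n}j)e^{ijt}\Bigr|\lesssim\|\chi\|_{C^{\ell+2}}\,2^n(1+2^n|t|)^{-\ell-2},\qquad|t|\le\pi,
$$
and therefore $\|\sum_j\chi(2^{-n}j)\widehat T(j)e^{ijx}\|\lesssim\|\chi\|_{C^{\ell+2}}$. For the first assertion, take $\chi(\xi)=\xi$ on $[-K,K]$. For the second, write $\rho=e^{-s/2^n}$ and fix a smooth $\chi_0$ that equals $1$ on $[1,K]$ and is supported in $[3/4,2K]$. Take
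$$
\chi(\xi)=\chi_0(\xi)e^{-s\xi}\qquad\text{and}\qquad\chi(\xi)=\chi_0(\xi)\,\xi\,e^{-s(\xi-2^{-n})} .
$$
Both have $C^{\ell+2}$ norm $\lesssim(1+s)^{\ell+2}e^{-s/4}\lesssim e^{-s/8}$.
\end{proof}

Applied to $D_n$, the lemma gives
\begin{equation}\label{aprime}
|a_n'|\le|D_n'|\lesssim2^n\beta_n^2 .
\end{equation}

\begin{prop}\label{propLimit}
The polynomials ${\bf F}_n$ converge locally uniformly on $\D$ to a map ${\bf F}$, and
$$
\|{\bf F}(z)-{\bf F}_N(e^{ix})\|+\delta(z)\|{\bf F}'(z)\|\lesssim\beta(z)e^{S_N(x)},\qquad z=re^{ix}\in\Omega_N .
$$
\end{prop}

\begin{proof}
By Proposition~\ref{propAlg}(i) and \eqref{aprime},
$$
|S_n(t)-S_n(x)|\lesssim\sum_{j\le n}\min\{1,2^j|t-x|\}\lesssim1+\log(1+2^n|t-x|).
$$
Hence $\|{\bf G}_n(e^{it})\|\lesssim\beta_n(x)e^{S_n(x)}(1+2^n|t-x|)^\ell$ for some $\ell=\ell(A,\alpha)$. Lemma~\ref{lemBern} yields
\begin{equation}\label{Gn}
\|{\bf G}_n(\rho e^{ix})\|+2^{-n}\|{\bf G}_n'(\rho e^{ix})\|\lesssim\rho^{2^n/8}\beta_n(x)e^{S_n(x)} .
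\end{equation}
Since $S_n\lesssim n$, the series $\sum{\bf G}_n$ converges locally uniformly. Since $0\le a_n\lesssim1$, \eqref{betan} shows that
$$
\frac{\beta_n(x)e^{S_n(x)}}{\beta(z)e^{S_N(x)}}\lesssim
\begin{cases}2^{\alpha(N-n)},&n\le N,\\ 2^{C(n-N)},&n>N.\end{cases}
$$
Now write
$$
{\bf F}(z)-{\bf F}_N(e^{ix})=\sum_{n\le N}\bigl({\bf G}_n(z)-{\bf G}_n(e^{ix})\bigr)+\sum_{n>N}{\bf G}_n(z),
$$
and estimate the first sum by integrating ${\bf G}_n'$ along the radius. By \eqref{Gn}, both this vector and $\delta(z){\bf F}'(z)$ have norm at most a constant times
$$
\beta(z)e^{S_N(x)}\Bigl(\sum_{n\le N}2^{-(1-\alpha)(N-n)}+\sum_{n>N}2^{(C+1)(n-N)}e^{-2^{n-N}/8}\Bigr).
$$
The two sums are bounded independently of $N$.
\end{proof}

\subsection{Comparison with the subharmonic function}

It remains to identify $S_N$.

\begin{prop}\label{propPot}
There is $h\in H(\D)$ such that
$$
|u(z)-\Re h(z)-S_N(x)|\lesssim\beta(z),\qquad z=re^{ix}\in\Omega_N,\quad N\ge1 .
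$$
\end{prop}

\begin{proof}
Let $\calP[\,\cdot\,]$ be the Poisson integral, whose kernel satisfies
$$
p_z(t)=\frac{1-|z|^2}{|e^{it}-z|^2}\lesssim\frac{2^N}{(1+2^N|t-x|)^2} .
$$
The Green function of $\D$ is
$$
g(z,\xi)=-\tfrac12\log(1-X),\qquad X:=\frac{(1-|z|^2)(1-|\xi|^2)}{|1-\bar\xi z|^2} .
$$
Define
$$
U_n(z):=\frac1{2\pi}\int_{\Omega_n}g(z,\xi)\Delta u(\xi)\,dA(\xi),\qquad
\Psi_n:=\calP[D_n-E_{n-1}]-U_n .
$$
Then $\Delta\Psi_n={\bf 1}_{\Omega_n}\Delta u$ in the sense of distributions. We show that $\Psi:=\sum_n\Psi_n$ converges locally uniformly and that $\Psi(z)=S_N(x)+O(\beta(z))$. The function $u-\Psi$ is then harmonic, and we take it as $\Re h$. We shall use $\beta^2\lesssim\beta$ freely.

\smallskip
\emph{The terms with $n\ge N+4$.} For $\xi=\rho e^{it}\in\Omega_n$ we have $X\le2^{N+3-n}\le1/2$ and $|1-\bar\xi z|=(1+O(2^{N-n}))|e^{it}-z|$. Thus
$$
g(z,\xi)=\bigl(1+O(2^{N-n})\bigr)\frac{1-\rho^2}2\,p_z(t),\qquad
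U_n(z)=\bigl(1+O(2^{N-n})\bigr)\calP[\sigma_n](z).
$$
Next, $|p_z(t+s)/p_z(t)-1|\le2^{N+1}|s|+4^Ns^2$. By \eqref{jackson}, $J_n*p_z=(1+O(2^{N-n}))p_z$, and hence
$$
\calP[D_n](z)=\bigl(1+O(2^{N-n})\bigr)\calP[\sigma_n+E_{n-1}](z).
$$
The main terms of $\Psi_n$ cancel. Using \eqref{betan} and $\alpha<1$, we obtain
\begin{equation}\label{tail}
|\Psi_n(z)|\lesssim2^{N-n}\calP[\beta_n](z)\lesssim2^{-(1-\alpha)(n-N)}\beta(z).
\end{equation}
In particular, the series converges locally uniformly.

\smallskip
\emph{The terms with $n\le N+3$.} Since $D_n-E_{n-1}=a_n+E_n-E_{n-1}$,
\begin{equation}\label{head}
\sum_{n\le N+3}\Psi_n=\sum_{n\le N+3}\calP[a_n]+\calP[E_{N+3}]-\sum_{n\le N+3}U_n .
\end{equation}
By \eqref{betan}, $\calP[E_{N+3}](z)\lesssim\beta(z)$. The set $\{\xi:X>1/2\}$ is a hyperbolic disc of fixed radius about $z$, and it contributes $O(\beta(z)^2)$ to the last sum. At the other points $\xi=\rho e^{it}$ of $\Omega_n$,
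$$
g(z,\xi)\le X\lesssim2^{n-N}(1+2^n|t-x|)^{-2} .
$$
These points contribute to $U_n(z)$ at most a constant times
$$
2^{n-N}\int_{-\pi}^{\pi}\frac{2^n\beta_n(t)\,dt}{(1+2^n|t-x|)^2}\lesssim2^{-(1-\alpha)|N-n|}\beta(z).
$$
So the last sum in \eqref{head} is $O(\beta(z))$.

Finally, let $\gamma:=(1+\alpha)/2$. We have
$$
|a_n(t)-a_n(x)|\lesssim\beta_n(x)\,(2^n|t-x|)^\gamma .
$$
This follows from \eqref{aprime} if $2^n|t-x|\le1$, and from $a_n\lesssim\beta_n$ otherwise. Since $\gamma<1$,
$$
|\calP[a_n](z)-a_n(x)|\lesssim2^{\gamma(n-N)}\beta_n(x)\lesssim2^{-(\gamma-\alpha)|N-n|}\beta(z).
$$
Hence the value of \eqref{head} at $z$ is $S_{N+3}(x)+O(\beta(z))=S_N(x)+O(\beta(z))$. Adding \eqref{tail} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRec}]
Since $\beta$ is bounded, Proposition~\ref{propPot} gives $e^{S_N(x)}\simeq e^{v(z)}$ and $|e^{S_N(x)}-e^{v(z)}|\lesssim\beta(z)e^{v(z)}$. Now \eqref{rec} follows from Propositions~\ref{propAlg}(iii) and~\ref{propLimit}.
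\end{proof}

\section{Proofs of Theorems \ref{thmBloch} and \ref{thmTwo}}\label{Sec3}

Both theorems follow by applying Theorem~\ref{thmRec} to a smoothed subharmonic minorant.

\subsection{Step I: The largest subharmonic minorant}

\begin{lem}\label{lemEnv}
Let $\phi$ be continuous on $\D$, with largest subharmonic minorant $u_0\not\equiv-\infty$. Suppose that for each $z\in\D$ there is a function $H_z$, harmonic on $D(z)$ and continuous on its closure, such that $|\phi-H_z|\le\eta(z)$ on $D(z)$. Then there is $u\in C^\infty(\D)$ with
$$
u_0\le u\le u_0+2\eta\qquad\text{and}\qquad0\le\delta^2\Delta u\le C\eta,
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Fix $z$, and let $u_1$ be the Poisson modification of $u_0$ in $D(z)$. There $u_1\le H_z+\eta(z)\le\phi+2\eta(z)$. So $u_1-2\eta(z)$ is a subharmonic minorant of $\phi$ on $\D$, and $u_1(z)\le u_0(z)+2\eta(z)$. Consequently, the mean of $u_0$ over each hyperbolic circle about $z$ of radius at most one lies in $[u_0(z),u_0(z)+2\eta(z)]$.

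Let $d\lambda=(1-|\xi|^2)^{-2}dA$ and $\widetilde\Delta=(1-|\xi|^2)^2\Delta$ be the invariant measure and Laplacian. Fix a smooth kernel $\chi(z,\xi)\ge0$ that depends only on the hyperbolic distance, vanishes when that distance exceeds $1/2$, and satisfies $\int\chi(z,\xi)\,d\lambda(\xi)=1$. Put
$$
u(z):=\int\chi(z,\xi)u_0(\xi)\,d\lambda(\xi).
$$
Then $u_0\le u\le u_0+2\eta$. Since $\widetilde\Delta_z\chi=\widetilde\Delta_\xi\chi$, we have $\widetilde\Delta u(z)=\int u_0\,\widetilde\Delta_\xi\chi\,d\lambda\ge0$. The kernel $\widetilde\Delta_\xi\chi$ depends only on the distance and has integral zero. Subtracting $u_0(z)$ from $u_0$ and using the circular means, we get $\widetilde\Delta u(z)\le C\eta(z)$.
\end{proof}

\subsection{Step II: Growth spaces}

\begin{proof}[Proof of Theorem~\ref{thmTwo}]
If $|f|\le w$, then $\log|f|\le u_w$. Thus $\widetilde w\le e^{u_w}$, and the case $u_w\equiv-\infty$ is trivial. Otherwise apply Lemma~\ref{lemEnv} with $\phi=\log w$, $H_z\equiv\log w(z)$ and $\eta=\log L$. We obtain $u=u_w+O(1)$ with $0\le\delta^2\Delta u\le C\log L$.

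Let $C_0\ge1$ be the constant of Theorem~\ref{thmRec} for $A=1$ and $\alpha=1/2$, and let $\beta\equiv1/(2C_0)$. Choose an integer $m=m(L)\ge1$ with $\delta^2\Delta u\le m\beta^2$. Theorem~\ref{thmRec}, applied to $u/m$, gives a holomorphic pair $(P,Q):=e^h{\bf F}$ with
$$
\tfrac12e^{u/m}\le\|(P,Q)\|\le\tfrac32e^{u/m} .
$$
Then $f_1:=P^m$ and $f_2:=Q^m$ satisfy $|f_1|+|f_2|\simeq e^{u_w}\le w$. It follows that $|f_1|+|f_2|\lesssim\widetilde w\le e^{u_w}$.
\end{proof}

\subsection{Step III: Bloch-type spaces}

\begin{proof}[Proof of Theorem~\ref{thmBloch}]
We may assume that $V\not\equiv0$. A regular weight is comparable to $b(z)$ on $D(z)$. After averaging $b$ against the kernel $\chi$ above and multiplying by a constant, we may therefore assume that $b$ is smooth and $\delta|\nabla b|+\delta^2|\Delta b|\lesssim b$. Put
$$
Y:=(V^2+b^2)^{1/2},\qquad\phi:=\log Y,\qquad\beta:=b/Y\le1 .
$$
Where $V>0$ we have $\Delta V^2=2V^2\Delta\log V+4|\nabla V|^2$, so \eqref{nec} gives $\delta|\nabla V^2|\le Vb$. This inequality also holds where $V=0$, since $V^2$ has a minimum there. As $V^2$ is subharmonic, it follows that $\delta|\nabla Y|\lesssim b$ and $\delta^2|\Delta Y^2|\lesssim b^2$. Using $\Delta\phi=\Delta Y^2/(2Y^2)-2|\nabla\phi|^2$, we get
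\begin{equation}\label{phi}
\delta|\nabla\phi|\lesssim\beta,\qquad\delta^2|\Delta\phi|\lesssim\beta^2 .
\end{equation}

We check that $\beta$ is regular. Given $z$ and $\zeta$, write $\Theta=\Theta(z,\zeta)$. Join the two points by two radial segments and the shorter arc of the (possibly degenerate) circle
$$
\delta=\min\bigl\{1,\max\{\delta(z),\delta(\zeta),|z-\zeta|\}\bigr\}.
$$
Along this path $\int|d\xi|/\delta(\xi)\lesssim1+\log\Theta$ and $\Theta(z,\xi)\lesssim\Theta$. Hence $Y(z)\le Y(\zeta)+C(1+\log\Theta)\Theta^\alpha b(z)$. Dividing by $b(z)$ and using $\beta\le1$, we obtain
$$
\frac1{\beta(z)}\lesssim\frac{\Theta^\alpha}{\beta(\zeta)}+(1+\log\Theta)\Theta^\alpha\lesssim\frac{\Theta^{(1+\alpha)/2}}{\beta(\zeta)} .
$$

By \eqref{phi}, $\phi$ differs on $D(z)$ by $O(\beta(z)^2)$ from the harmonic function with the same boundary values. It also has the subharmonic minorant $\log V$. Lemma~\ref{lemEnv} gives a smooth $u$ with
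\begin{equation}\label{sandwich}
\log V\le u\le\phi+C\beta^2,\qquad0\le\delta^2\Delta u\lesssim\beta^2 .
\end{equation}
In particular, $e^u=V+O(b)$ and $\beta e^u\lesssim b$. Apply Theorem~\ref{thmRec} to $u$ and a constant multiple of $\beta$, and put ${\bf f}:=e^h{\bf F}$. By \eqref{rec},
$$
\|{\bf f}\|=e^u+O(\beta e^u)=V+O(b).
$$

It remains to bound ${\bf f}'(z)$. Let $c>0$ be a small constant. If $\beta(z)\ge c$, then $\|{\bf f}\|\lesssim Y\lesssim b(z)$ on $D(z)$, and Cauchy's estimate gives $\delta(z)\|{\bf f}'(z)\|\lesssim b(z)$.

Suppose that $\beta(z)<c$, so that $\beta$ is small on all of $D(z)$. Since $\log V=\phi+\frac12\log(1-\beta^2)$, \eqref{sandwich} gives $u=\phi+O(\beta^2)$ there. By \eqref{rec}, we also have $v=\log\|{\bf F}\|+O(\beta)$ and $\delta\bigl|\nabla\log\|{\bf F}\|\bigr|\lesssim\beta$ there. Together with \eqref{phi}, this shows that the harmonic function $\Re h=u-v$ has oscillation $O(\beta(z))$ on $D(z)$. Hence $\delta|h'|\lesssim\beta$ at $z$, and at this point
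$$
\delta\|{\bf f}'\|\le\delta|h'|\,\|{\bf f}\|+e^{\Re h}\delta\|{\bf F}'\|\lesssim\beta Y+\beta e^u\lesssim b .
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corQ}]
For $X=\calB$, apply Theorem~\ref{thmBloch} with $V=\|{\bf g}\|$ and a constant $b$. For $X=Q_p$ and nonconstant ${\bf g}$, it suffices to find a bounded regular weight $b\gtrsim\delta\|{\bf g}'\|$ with
\begin{equation}\label{box}
\int_{S(J)}b^2\delta^{p-2}\,dA\lesssim|J|^p\qquad\text{for all arcs }J .
\end{equation}
For a dyadic arc $I$, let $z_I$ be a point of the top half of $S(I)$, and let $b_I$ be the supremum of $\delta\|{\bf g}'\|$ over this top half. Subharmonicity of $\|{\bf g}'\|^2$ gives $\sum_{I\subset J}b_I^2|I|^p\lesssim|J|^p$. Put
$$
b(z)^2:=\sum_Ib_I^2\,\Theta(z,z_I)^{-3/2} .
$$
The annuli $\delta\simeq2^j|I|$ and $\delta\simeq2^{-j}|I|$, $j\ge0$, contribute $O(2^{j(p-3/2)}|I|^p)$ and $O(2^{-j(p+1/2)}|I|^p)$ to the following integral, so
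$$
\int_\D\Theta(z,z_I)^{-3/2}\delta^{p-2}\,dA\lesssim|I|^p .
$$
This handles the arcs $I\subset4J$ in \eqref{box}. Now let $j\ge2$, $I\subset2^{j+1}J$ and $I\not\subset2^jJ$. For $z\in S(J)$,
$$
\Theta(z,z_I)^{-3/2}\lesssim\Bigl(\frac{\min\{\delta(z),|I|\}}{2^j|J|}\Bigr)^{3/2}\le\frac{|I|^p\,\delta(z)^{3/2-p}}{(2^j|J|)^{3/2}} .
$$
The integral over $S(J)$ is therefore $O(2^{-3j/2}|I|^p)$, and these arcs together contribute $O(2^{j(p-3/2)}|J|^p)$. Summing over $j$ proves \eqref{box}.

Since $\delta$ is $1$-Lipschitz, $\Theta(z,\zeta)\le\Theta(z,\xi)\Theta(\xi,\zeta)$. Hence $b$ is $(1,3/4)$-regular, and \eqref{box} then implies that it is bounded. Clearly $b\gtrsim\delta\|{\bf g}'\|$.
\end{proof}

\section{Proof of Theorem \ref{thmMany}}\label{Sec4}

A \emph{curve} in $\C^k$ is a polynomial map ${\bf P}:\C\to\C^k$ without zeros. An \emph{$(m,L)$-model} of ${\bf P}$ on an open set $U$ is a holomorphic map ${\bf Q}:U\to\C^m$ with
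$$
\|{\bf P}\|\le\|{\bf Q}\|\le L\|{\bf P}\|\qquad\text{on }U .
$$
Unless another set is named, $U=\C$. The core of Theorem~\ref{thmMany} is the following statement about polynomials in one variable.

\begin{thm}\label{thmPoly}
For all $m\ge1$ and $L\ge1$ there is a curve in $\C^{m+1}$ that has no $(m,L)$-model.
\end{thm}

We prove it in Steps I and II, and transfer it to the disc in Step III.

\subsection{Step I: From two-sided estimates to an exact inequality}

By Liouville's theorem, a model is a polynomial of the same degree as ${\bf P}$. The $(m,L)$-models of ${\bf P}$ form a compact set. Their \emph{ratios} $\tau:=\|{\bf Q}\|/\|{\bf P}\|$ extend to an equicontinuous family on the Riemann sphere.

\begin{lem}\label{lemAmp}
Suppose that every curve in $\C^k$ has an $(m,L)$-model. Then every curve in $\C^k$ has an $(m,L)$-model whose ratio attains its maximum at the origin.
\end{lem}

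\begin{proof}
The substitution ${\bf P}(z)\mapsto z^{\deg{\bf P}}{\bf P}(1/z)$ is an involution that preserves curves and models. We may therefore replace the origin by $\infty$. Define
$$
\gamma({\bf P}):=\min\frac{\max\tau}{\tau(\infty)}\in[1,L],
$$
where the minimum is over the $(m,L)$-models of ${\bf P}$. Let $\Gamma\le L$ be the supremum of $\gamma$ over all curves in $\C^k$. We prove that $\gamma({\bf P})^2\le\Gamma$ for every ${\bf P}$. Then $\Gamma^2\le\Gamma$, so $\Gamma=1$, as required.

Let ${\bf P}$ have degree $d$ and leading coefficient ${\bf p}$; we may assume that $d\ge1$. Given $\varepsilon>0$, choose a finite set $S\subset\C$ such that $\max_S\tau\ge(1-\varepsilon)\max\tau$ for all models of ${\bf P}$. We attach a small copy of ${\bf P}$ at each $s\in S$. Let $U_s$ be a positive multiple of a unitary map with $U_s{\bf p}={\bf P}(s)$. For $\lambda>0$, put
$$
{\bf R}_s(t):=t^{-d}U_s{\bf P}(t)-{\bf P}(s),\qquad
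{\bf H}_\lambda(z):={\bf P}(z)+\sum_{s\in S}{\bf R}_s\Bigl(\frac{z-s}\lambda\Bigr).
$$
Each ${\bf R}_s$ is a polynomial of degree $d$ in $1/t$ without constant term. Outside fixed small discs about the points of $S$, we have ${\bf H}_\lambda={\bf P}+O(\lambda)$. In the disc about $s$, with $z=s+\lambda t$,
$$
{\bf H}_\lambda(z)=t^{-d}U_s{\bf P}(t)+O(|z-s|+\lambda).
$$
Both $\|{\bf P}(z)\|$ and $\|t^{-d}{\bf P}(t)\|$ are bounded away from zero. So ${\bf H}_\lambda$ has no zeros for small $\lambda$, and $\Pi{\bf H}_\lambda$ is a curve in $\C^k$, where $\Pi(z):=\prod_{s\in S}(z-s)^d$.

Write a model of this curve that attains the minimum in the definition of $\gamma$ as $\Pi{\bf K}_\lambda$, and let $\tau_\lambda$ be its ratio. In partial fractions,
$$
{\bf K}_\lambda(z)={\bf Q}_\lambda(z)+\sum_{s\in S}{\bf T}_{s,\lambda}\Bigl(\frac{z-s}\lambda\Bigr).
$$
Here $\deg{\bf Q}_\lambda\le d$, and ${\bf T}_{s,\lambda}(t)$ is a polynomial of degree at most $d$ in $1/t$ without constant term. On $|z-s|=\lambda$ we have $\|{\bf K}_\lambda\|\le L\|{\bf H}_\lambda\|=O(1)$. By Cauchy's formula, the coefficients of ${\bf T}_{s,\lambda}$ stay bounded as $\lambda\to0$. The same bound on a fixed large circle then shows that those of ${\bf Q}_\lambda$ stay bounded. Along a sequence $\lambda\to0$, let ${\bf Q}_\lambda\to{\bf Q}$ and ${\bf T}_{s,\lambda}\to{\bf T}_s$.

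Passing to the limit at fixed $z\notin S$, we see that ${\bf Q}$ is a model of ${\bf P}$. Its ratio $\tau$ satisfies $\tau(\infty)=\lim\tau_\lambda(\infty)$, since these numbers are determined by the coefficients of $z^d$. Passing to the limit at $z=s+\lambda t$ with fixed $t\ne0$, we see that
$$
\|U_s\|^{-1}\,t^d\bigl({\bf Q}(s)+{\bf T}_s(t)\bigr)
$$
is also a model of ${\bf P}$. Its ratio $\tau_s$ satisfies $\tau_s(t)=\lim\tau_\lambda(s+\lambda t)$ for $t\ne0$, and $\tau_s(\infty)=\tau(s)$. Therefore
$$
\Gamma\,\tau(\infty)\ge\liminf\max\tau_\lambda\ge\max_{s\in S}\max\tau_s
\ge\gamma({\bf P})\max_S\tau\ge(1-\varepsilon)\gamma({\bf P})^2\,\tau(\infty).
$$
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{Step II: Forced orthogonality}

\begin{proof}[Proof of Theorem~\ref{thmPoly}]
Fix $L$ and argue by induction on $m$. The curve $(1,z)$ has no $(1,L)$-model, because a scalar polynomial of degree one has a zero.

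Let $m\ge2$, and let ${\bf P}$ be a curve in $\C^m$ with no $(m-1,L)$-model. Suppose, for a contradiction, that every curve in $\C^{m+1}$ has an $(m,L)$-model. Put $n:=\deg{\bf P}+1$. For $0<\eta<1$, apply Lemma~\ref{lemAmp} to the curve
$$
{\bf P}_\eta(z):=\bigl(\eta,\ z^n{\bf P}(z)\bigr).
$$
We obtain a model ${\bf Q}$ of degree $2n-1$ whose ratio is maximal at $0$. Write ${\bf Q}={\bf q}+{\bf V}$, where ${\bf q}={\bf Q}(0)\ne0$. Maximality gives $\|{\bf Q}(z)\|^2\le\|{\bf q}\|^2+O(|z|^{2n})$ as $z\to0$, and hence
$$
\Re\langle{\bf V}(z),{\bf q}\rangle\le O(|z|^{2n}).
$$
The polynomial $\langle{\bf V}(z),{\bf q}\rangle$ vanishes at $0$ and has degree less than $2n$. If it were not identically zero, its term of lowest order would violate this inequality along some ray. So ${\bf V}$ takes its values in ${\bf q}^\perp$.

After a unitary change of coordinates, ${\bf Q}=(c_\eta,{\bf V}_\eta)$, where $c_\eta$ is a constant with $|c_\eta|\le L\eta$ and ${\bf V}_\eta$ maps into $\C^{m-1}$. Along a sequence $\eta\to0$, the polynomials ${\bf V}_\eta$ converge to a polynomial ${\bf V}_0$ with
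$$
|z|^n\|{\bf P}(z)\|\le\|{\bf V}_0(z)\|\le L|z|^n\|{\bf P}(z)\| .
$$
Then $z^{-n}{\bf V}_0$ is an $(m-1,L)$-model of ${\bf P}$, a contradiction.
\end{proof}

\subsection{Step III: Transfer to the disc}

\begin{proof}[Proof of Theorem~\ref{thmMany}]
Put $m_n:=M-1$ if $M<\infty$, and $m_n:=n$ if $M=\infty$. In the second case we regard $\C^{m_n+1}$ as a subspace of $\ell^2$. By Theorem~\ref{thmPoly}, there is a curve ${\bf P}_n$ in $\C^{m_n+1}$ with no $(m_n,n)$-model. By Montel's theorem, it has no such model on some disc about the origin. Let $d_n\ge1$ be its degree. After a unitary change and a rescaling, its leading coefficient is the first basis vector ${\bf e}$. Define
$$
{\bf R}_n(t):=t^{-d_n}{\bf P}_n(t)-{\bf e},\qquad c_n:=\inf_{t\ne0}\|t^{-d_n}{\bf P}_n(t)\|\in(0,1],
$$
and $\varepsilon_n:=2^{-n-4}\min_{j\le n}c_j$. Replacing ${\bf P}_n(t)$ by $\lambda^{d_n}{\bf P}_n(t/\lambda)$ does not change $c_n$. Taking $\lambda$ small, we may assume that ${\bf P}_n$ has no $(m_n,n)$-model on $\{|t|<1/2\}$, and that
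$$
\|{\bf R}_n(t)\|+\|{\bf R}_n'(t)\|\le\varepsilon_n,\qquad|t|\ge1/2 .
$$
Put
$$
K_n:=3d_n+3\Bigl(\max_{\overline\D}\|{\bf P}_n'\|+d_n+1\Bigr)\Big/\min_{\overline\D}\|{\bf P}_n\| .
$$

For points $x_n\in(0,1)$, let
$$
\varphi_n(z):=\frac{x_n-z}{1-x_nz},\qquad W_n:=\{|\varphi_n|<1/2\},\qquad
{\bf E}_n:={\bf R}_n\circ\varphi_n-{\bf R}_n(-1).
$$
As $z\to1$, we have $\varphi_j(z)\to-1$ and ${\bf E}_j(z)\to0$. As $x_n\to1$, the disc $W_n$ shrinks to the point $1$, and $\varphi_n\to1$ locally uniformly on $\D$. We can therefore choose $x_n\to1$ inductively so that the discs $W_n$ have disjoint closures and, for every $n$:
\begin{enumerate}
\item[(a)] $\sum_{j<n}\|{\bf E}_j\|\le c_n/4$ on $W_n$;
\item[(b)] $|\varphi_j|^{d_j}\ge2^{-2^{-j}}$ on $W_n$ for all $j\ne n$;
\item[(c)] $K_n(1-|\varphi_n(z)|^2)\le2^{-n}\psi(|z|)$ for all $z\in\D$.
\end{enumerate}
Condition (c) is where we use $\psi\to\infty$. By (b), the Blaschke product $B:=\prod_n\varphi_n^{d_n}$ converges. Define
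$$
{\bf H}:={\bf e}+\sum_n{\bf E}_n,\qquad{\bf f}:=B{\bf H},\qquad w:=\|{\bf f}\| .
$$

Outside $\bigcup W_n$ we have $1/2\le\|{\bf H}\|\le2$. On $W_n$ we have
\begin{equation}\label{local}
{\bf f}=\Bigl(\prod_{j\ne n}\varphi_j^{d_j}\Bigr)\bigl({\bf P}_n\circ\varphi_n+\varphi_n^{d_n}{\bf E}\bigr),
\qquad{\bf E}:=\sum_{j\ne n}{\bf E}_j-{\bf R}_n(-1).
\end{equation}
By (a) and the choice of the $\varepsilon_j$, we have $\|{\bf E}\|\le c_n/2$ and $(1-|z|^2)\|{\bf E}'\|\le1$ there. In view of (b),
\begin{equation}\label{compare}
\tfrac14\|{\bf P}_n\circ\varphi_n\|\le w\le\tfrac32\|{\bf P}_n\circ\varphi_n\|\qquad\text{on }W_n .
\end{equation}
Thus ${\bf f}$ is holomorphic and zero-free, and $w\le2$ by the maximum principle.

Next, $|\nabla\log w|\le\|{\bf f}'\|/\|{\bf f}\|$ and $(1-|z|^2)|\varphi_j'|=1-|\varphi_j|^2$. Outside $\bigcup W_n$, this gives
$$
(1-|z|^2)|\nabla\log w|\le\sum_j(2d_j+2\varepsilon_j)(1-|\varphi_j|^2).
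$$
On $W_n$, the first factor in \eqref{local} contributes at most $\sum_{j\ne n}2d_j(1-|\varphi_j|^2)$. The second factor has norm at least $\frac12\min_{\overline\D}\|{\bf P}_n\|$, so it contributes at most $\frac23K_n\le K_n(1-|\varphi_n|^2)$. In all cases, (c) yields
$$
(1-|z|^2)|\nabla\log w(z)|\le\sum_jK_j(1-|\varphi_j(z)|^2)\le\psi(|z|).
$$

Suppose that $|g_1|+\dots+|g_m|\simeq w$ with $m<M$. For large $n$ we have $m\le m_n$. By \eqref{compare}, a fixed multiple of $(g_1,\dots,g_m,0,\dots,0)\circ\varphi_n$ is then an $(m_n,n)$-model of ${\bf P}_n$ on $\{|t|<1/2\}$ for all large $n$. This contradicts the choice of ${\bf P}_n$.

Finally, the functions $\langle{\bf f},{\bf a}\rangle$ with $\|{\bf a}\|=1$ show that $\widetilde w=w$. Hence $\mathfrak n(w)\ge M$, and for finite $M$ the coordinates of ${\bf f}$ give equality.
\end{proof}

\end{document}
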